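\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{{\mathbb{T}^d}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
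\newcommand{\pt}{\partial_t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Local Well-Posedness for a Mixture Model]
{A Short Proof of Local Well-Posedness for a Two-Velocity Diffuse
Interface Model from Mixture Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abels, Garcke and Wittmann recently proved local strong well-posedness
for the diffuse interface model of ten Eikelder, van der Zee and
Schillinger, in which each of two incompressible fluids has its own
velocity. We give a short and elementary proof of their theorem, with
the same hypotheses and the same solution class. The volume fluxes of
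the two phases are taken as unknowns. The mass balances, the pressure
term and the leading capillary term then have constant coefficients.
As a result, three test functions give maximal $\rL^2$-regularity for
the linearized system directly, although its inertial and viscous
coefficients vary in space. A contraction argument completes the proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Diffuse interface models describe a two-phase flow by letting the
fluids overlap in a thin layer. Most of them assign one averaged
velocity to the mixture. Inside the layer, however, the fluids may slide
past each other, and an averaged velocity does not record the kinetic
energy of this motion. Ten Eikelder, van der Zee and
Schillinger~\cite{tEZS} therefore derived a model with one momentum
balance for each constituent.

Local existence and uniqueness of strong solutions for the binary
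version of this model is a theorem of Abels, Garcke and
Wittmann~\cite{AGW}. Most of their proof is spent on a linear system with
variable coefficients. The purpose of this paper is to show that, after
a change of unknowns, a single energy estimate can replace this analysis.

\medskip
\noindent\textbf{The model.}
We use the formulation of \cite{AGW} on the torus
$\TT=\R^d/2\pi\Z^d$. The unknowns are the velocities $\bv_1,\bv_2$, the
volume fraction $\varphi$ of the first fluid, and the pressure $p$. With
\[
 \varphi_1\coloneqq\varphi,\qquad \varphi_2\coloneqq1-\varphi,\qquad
 s_1\coloneqq1,\qquad s_2\coloneqq-1,
\]
the equations in $(0,T)\times\TT$ are, for $j=1,2$,
\begin{subequations}\label{eq:system}
\begin{align}
 \bar\rho_j\varphi_j\big(\pt\bv_j+(\bv_j\cdot\nabla)\bv_j\big)
 -\Div\bS_j+\varphi_j\nabla(p+\mu_j)
 &=s_j\cR(\varphi)(\bv_2-\bv_1),\label{eq:momentum}\\
 \pt\varphi+\Div(\varphi_1\bv_1)&=0,\label{eq:mass}\\
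 \Div(\varphi_1\bv_1+\varphi_2\bv_2)&=0,\label{eq:volume}
\end{align}
and the initial condition is
\begin{equation}\label{eq:initial}
 (\bv_1,\bv_2,\varphi)|_{t=0}=(\bv_{1,0},\bv_{2,0},\varphi_0).
\end{equation}
\end{subequations}
The constants $\bar\rho_j>0$ are the specific densities, and $\cR$ is
the friction coefficient between the phases. The viscous stresses and
the chemical potentials are
\[
 \bS_j=2\nu_j(\varphi)\rD\bv_j+\lambda_j(\varphi)(\Div\bv_j)\bI,
 \qquad
 \mu_j=s_j\big(F'(\varphi)-\sigma_j\Delta\varphi\big),
\]
where $\rD\bv_j$ is the symmetric part of $\nabla\bv_j$.

\medskip
\noindent\textbf{Main result.}
We prove the following statement, which is \cite[Theorem~1.1]{AGW}.

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A5} below. Let
$\bv_{1,0},\bv_{2,0}\in\rH^1(\TT)^d$ and $\varphi_0\in\rH^2(\TT)$
satisfy $0<\varphi_0<1$ on $\TT$ and
$\Div(\varphi_0\bv_{1,0}+(1-\varphi_0)\bv_{2,0})=0$. Then, for some
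$T>0$, the system \eqref{eq:system} has exactly one strong solution
$(\bv_1,\bv_2,\varphi,p)$ in the class
\begin{align*}
 \bv_j&\in\rL^2(0,T;\rH^2(\TT)^d)\cap\rH^1(0,T;\rL^2(\TT)^d),
 \qquad j=1,2,\\
 \varphi&\in\rL^2(0,T;\rH^3(\TT))\cap\rH^1(0,T;\rH^1(\TT))
 \cap\rH^2(0,T;\rH^{-1}(\TT)),\\
 p&\in\rL^2(0,T;\rH^1_{(0)}(\TT)).
\end{align*}
\end{theorem}

Here \emph{strong} means that \eqref{eq:momentum}--\eqref{eq:volume}
hold almost everywhere, and the subscript $(0)$ indicates zero spatial
mean.

\medskip
\noindent\textbf{Background.}
Two standard single-velocity models for fluids of different densities
are those of Lowengrub \& Truskinovsky~\cite{LT} and of Abels, Garcke \&
Gr\"un~\cite{AGG}. Their local strong well-posedness was shown by
Abels~\cite{Abels} and by Abels \& Weber~\cite{AW}, respectively. For the
system \eqref{eq:system}, the only earlier proof we know of is that in
\cite{AGW}. Like \cite{AW,AGW}, we freeze the leading coefficients at the
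initial datum and apply the contraction principle.

The coupling between $\varphi$ and the velocities is of Korteweg type.
Strong solutions of the compressible Navier--Stokes--Korteweg system
were constructed by Hattori \& Li~\cite{HL}, Danchin \&
Desjardins~\cite{DD} and Kotschote~\cite{Kotschote}, among others. We
borrow two ideas from that theory. The first is to use the momentum as an
unknown, which makes the mass balance linear; see \cite{DD,Haspot}. The
second is to detect the smoothing of the density through a cross term
between the density and the divergence of the velocity. This goes back
to Godunov and Kawashima, and a version for constant coefficients is
presented in \cite[Section~2.2]{CDX}. We also mention Bianchini \&
Natalini~\cite{BN}, who simplify a constraint of the form
\eqref{eq:volume} in a hyperbolic multiphase model by passing to the
mean and the relative velocity.

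\medskip
\noindent\textbf{Proof strategy and analytical challenges.}
If \eqref{eq:system} is linearized in the velocities, the constraint
becomes $\Div(\varphi_0\bv_1+(1-\varphi_0)\bv_2)=g$. It is not preserved
by spatial differentiation, so the usual higher-order test functions are
available only for constant $\varphi_0$. In \cite{AGW}, the linear system
is therefore regularized and first solved for constant coefficients, by
way of a damped plate equation. A second set of estimates gives weak
solutions for variable coefficients. Their regularity is then improved
by perturbation and localization.

We work instead with the volume fluxes $\bm_j=\varphi_j\bv_j$ and divide
\eqref{eq:momentum} by $\varphi_j$. The system becomes
\begin{gather*}
 a_j(\varphi)\pt\bm_j-b_j(\varphi)\Delta\bm_j
 -c_j(\varphi)\nabla\Div\bm_j-s_j\nabla\Delta\varphi+\nabla p=\bG_j,\\
 \pt\varphi+\Div\bm_1=0,\qquad \Div(\bm_1+\bm_2)=0,
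\end{gather*}
with positive $a_j,b_j,c_j$ and lower-order terms $\bG_j$. The last two
equations are linear with constant coefficients. We build them into the
solution space, and a Fourier multiplier removes the pressure. The pairs
\[
 -\Delta(\bm_1,\bm_2),\qquad \pt(\bm_1,\bm_2),\qquad
 (\nabla\Delta\varphi,-\nabla\Delta\varphi)
\]
are now admissible test functions for every $\varphi_0$, also in a
Fourier--Galerkin scheme. The third is the counterpart of a test
function used in \cite{AGW}. Together they control the full norm of the
solution, and derivatives of the coefficients produce only errors with a
factor $T^{1/4}$. Thus all the steps of the linear analysis listed above
are dispensed with. The nonlinear estimates also become shorter, since
only the momentum equations have a right-hand side and this is measured
in $\rL^2$. No result of \cite{AGW} is used.

\medskip
\noindent\textbf{Outline.}
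Section~\ref{sec:prelim} contains the notation, the assumptions and some
elementary inequalities. In Section~\ref{sec:main} we change variables
and deduce Theorem~\ref{thm:main} from two propositions. The first
concerns the linear system and is proved in Section~\ref{sec:linear}.
The second concerns the nonlinear terms and is proved in
Section~\ref{sec:lipschitz}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All Lebesgue and Sobolev spaces in the variable $x$ are taken over
$\TT$, and we use the same symbols for spaces of scalar and of
vector-valued functions. We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for
the norm and the inner product of $\rL^2$, and $\rL^q_TX$ for
$\rL^q(0,T;X)$. The orthogonal projection of $\rL^2$ onto the
trigonometric polynomials with frequencies $|\xi|\le n$ is denoted by
$P_n$. Constants $C$ may change from line to line, but they never depend
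on $n$ or on $T\in(0,1]$.

\subsection{General Assumptions}

The hypotheses are those of \cite{AGW}.
\begin{enumerate}[label=$(\mathbf{A\arabic*})$,itemsep=0.4ex]
 \item\label{A1} The dimension is $d=2$ or $d=3$.
 \item\label{A2} $F\in\rC^3(\R)$.
 \item\label{A3} The functions $\nu_j,\lambda_j\in\rC^2(\R)$ are bounded
 from above and from below by positive constants.
 \item\label{A4} $\sigma_1=\sigma_2=1$.
 \item\label{A5} $\cR\colon\R\to\R$ is locally Lipschitz continuous.
\end{enumerate}

\subsection{Preliminary Results}

For $d\le3$ we have the Sobolev embedding $\rH^1\hookrightarrow\rL^6$,
the space $\rH^2$ is an algebra of continuous functions, and Agmon's
inequality
$\norm{f}_{\rL^\infty}\le C\norm{f}_{\rH^1}^{1/2}\norm{f}_{\rH^2}^{1/2}$
holds.

\medskip
\noindent\textbf{The parabolic space.}
The Hilbert space $E_T\coloneqq\rL^2(0,T;\rH^2)\cap\rH^1(0,T;\rL^2)$
embeds continuously into $\rC([0,T];\rH^1)$, see
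\cite[Chapter~1, Theorem~3.1]{LM}. For each fixed $T$, its Hilbert norm
is therefore equivalent to the norm that we shall use,
\[
 \norm{u}_{E_T}\coloneqq\norm{u}_{\rL^\infty_T\rH^1}
 +\norm{u}_{\rL^2_T\rH^2}+\norm{\pt u}_{\rL^2_T\rL^2}.
\]
The condition $(\varphi,\nabla\varphi)\in E_T$ is the same as
$\varphi\in\rL^2(0,T;\rH^3)\cap\rH^1(0,T;\rH^1)$. It implies
$\varphi\in\rC([0,T];\rH^2)$, so that $\varphi$ is continuous on
$[0,T]\times\TT$.

\begin{lemma}\label{lem:small}
Let $0<T\le1$, let $u,v,w\in E_T$ be scalar functions of norm at most
$1$, and let $(\varphi,\nabla\varphi)\in E_T$. Then
\begin{align}
 \norm{\nabla u}_{\rL^2_T\rL^3}&\le CT^{1/4},\label{eq:L3}\\
 \norm{u}_{\rL^2_T\rL^2}+\norm{u\nabla v}_{\rL^2_T\rL^2}
 +\norm{uvw}_{\rL^2_T\rL^2}&\le CT^{1/4},\label{eq:products}\\
 \norm{\varphi-\varphi(0)}_{\rL^\infty_T\rL^\infty}
 &\le CT^{1/4}\norm{(\varphi,\nabla\varphi)}_{E_T}.\label{eq:sup}
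\end{align}
\end{lemma}

\begin{proof}
Since
$\norm{\nabla u}_{\rL^3}^2\le\norm{\nabla u}\norm{\nabla u}_{\rL^6}
\le C\norm{u}_{\rH^1}\norm{u}_{\rH^2}$, we have
\[
 \norm{\nabla u}_{\rL^2_T\rL^3}^2
 \le CT^{1/2}\norm{u}_{\rL^\infty_T\rH^1}\norm{u}_{\rL^2_T\rH^2},
\]
which gives \eqref{eq:L3}. The functions $u,v,w$ are bounded in
$\rL^\infty_T\rL^6$. Hence the first and third terms in
\eqref{eq:products} are at most $CT^{1/2}$, and the second is at most
$C\norm{\nabla v}_{\rL^2_T\rL^3}$. Finally, \eqref{eq:sup} follows from
Agmon's inequality and
\[
 \norm{\varphi(t)-\varphi(0)}_{\rH^1}
 \le T^{1/2}\norm{\pt\varphi}_{\rL^2_T\rH^1},\qquad
 \norm{\varphi(t)-\varphi(0)}_{\rH^2}
 \le2\norm{\varphi}_{\rL^\infty_T\rH^2}.\qedhere
\]
\end{proof}

\noindent\textbf{The projection.}
Let
\[
 \HH\coloneqq\{\bw=(\bw_1,\bw_2)\in\rL^2(\TT)^d\times\rL^2(\TT)^d:
 \Div(\bw_1+\bw_2)=0\}.
\]
The orthogonal projection $\Pi$ of $\rL^2$ onto $\HH$ is given by
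\begin{equation}\label{eq:Pi}
 \Pi\bff=\bff-(\nabla p,\nabla p),\qquad
 p=\tfrac12\Delta^{-1}\Div(\bff_1+\bff_2)\in\rH^1_{(0)}.
\end{equation}
Indeed, $\bff-(\nabla p,\nabla p)$ lies in $\HH$, and every pair
$(\nabla p,\nabla p)$ is orthogonal to $\HH$. In particular, $\Pi$
commutes with $P_n$, and $P_n\Pi$ is the orthogonal projection onto
$\HH_n\coloneqq P_n\HH\subset\HH$.

\section{Proof of the Main Result}\label{sec:main}

From now on, $0<T\le1$.

\medskip
\noindent\textbf{The spaces.}
To a pair $\bz=(\bm,\varphi)$ with $\bm=(\bm_1,\bm_2)$ we associate the
vector
\[
 \bu\coloneqq(\bm,\varphi,\nabla\varphi),
\]
whose scalar components are denoted by $u_\alpha$. We set
\begin{align*}
 Z_T&\coloneqq\{\bz:\ \bu\in E_T,\ \pt\varphi+\Div\bm_1=0,\
 \Div(\bm_1+\bm_2)=0\},&
 \norm{\bz}_{Z_T}&\coloneqq\norm{\bu}_{E_T},\\
 Z_0&\coloneqq(\HH\cap\rH^1)\times\rH^2,&
 \norm{\bz}_{Z_0}&\coloneqq\norm{\bu}_{\rH^1},
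\end{align*}
and $Y_T\coloneqq\rL^2(0,T;\rL^2(\TT)^{2d})$. The space $Z_T$ is
isomorphic to a Hilbert space and embeds into $\rC([0,T];Z_0)$. We call
$\bz_0=(\bm_0,\varphi_0)\in Z_0$ \emph{admissible} if $0<\varphi_0<1$ on
$\TT$. Since multiplication by an $\rH^2$-function preserves $\rH^1$,
the data of Theorem~\ref{thm:main} give the admissible element
\begin{equation}\label{eq:z0}
 \bz_0=\big((\varphi_0\bv_{1,0},(1-\varphi_0)\bv_{2,0}),\varphi_0\big).
\end{equation}

\medskip
\noindent\textbf{The change of variables.}
For $\psi$ with values in $(0,1)$, we put $\psi_1=\psi$,
$\psi_2=1-\psi$ and
\[
 a_j(\psi)\coloneqq\frac{\bar\rho_j}{\psi_j},\qquad
 b_j(\psi)\coloneqq\frac{\nu_j(\psi)}{\psi_j^2},\qquad
 c_j(\psi)\coloneqq\frac{\nu_j(\psi)+\lambda_j(\psi)}{\psi_j^2}.
\]
The linear operator $\cL[\psi]$ acts on $\bz=(\bm,\varphi)$ by
\[
 (\cL[\psi]\bz)_j\coloneqq a_j(\psi)\pt\bm_j-b_j(\psi)\Delta\bm_j
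 -c_j(\psi)\nabla\Div\bm_j-s_j\nabla\Delta\varphi,\qquad j=1,2.
\]
For $\bz\in Z_T$ with $0<\varphi<1$ on $[0,T]\times\TT$, we write
$\bv_j=\bm_j/\varphi_j$ and define $\bG(\bz)=(\bG_1,\bG_2)$ by
\begin{align*}
 \bG_j\coloneqq{}&
 -\bar\rho_j\Big(\frac{(\Div\bm_j)\bm_j}{\varphi_j^2}
 +(\bv_j\cdot\nabla)\bv_j\Big)
 +\frac{1}{\varphi_j}\big(2\nu_j'\rD\bv_j
 +\lambda_j'(\Div\bv_j)\bI\big)\nabla\varphi\\
 &+\frac{\nu_j}{\varphi_j}
 \Big(\Delta\bv_j-\frac{\Delta\bm_j}{\varphi_j}\Big)
 +\frac{\nu_j+\lambda_j}{\varphi_j}
 \Big(\nabla\Div\bv_j-\frac{\nabla\Div\bm_j}{\varphi_j}\Big)\\
 &-s_jF''\nabla\varphi+\frac{s_j\cR}{\varphi_j}(\bv_2-\bv_1),
\end{align*}
where $\nu_j,\lambda_j,\nu_j',\lambda_j',F'',\cR$ are evaluated at
$\varphi$. Only the form of these terms matters. Since
$\nabla\varphi_j=s_j\nabla\varphi$, we have
\begin{align*}
 \partial_k\bv_j
 &=\frac{\partial_k\bm_j}{\varphi_j}
 -\frac{s_j\bm_j\partial_k\varphi}{\varphi_j^2},\\
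 \partial_k\partial_l\bv_j-\frac{\partial_k\partial_l\bm_j}{\varphi_j}
 &=-\frac{s_j}{\varphi_j^2}\big(\partial_k\varphi\,\partial_l\bm_j
 +\partial_l\varphi\,\partial_k\bm_j+\bm_j\partial_k\partial_l\varphi\big)
 +\frac{2\bm_j\partial_k\varphi\,\partial_l\varphi}{\varphi_j^3}.
\end{align*}
Hence, by \ref{A2}, \ref{A3} and \ref{A5}, each component of $\bG(\bz)$
is a finite sum of terms
\begin{equation}\label{eq:monomials}
 \kappa(\varphi)\,q(\bu),\qquad
 q(\bu)\in\{u_\alpha,\ u_\alpha\partial_ku_\beta,\
 u_\alpha u_\beta u_\gamma\},
\end{equation}
with locally Lipschitz functions $\kappa\colon(0,1)\to\R$. In
particular, $\bG(\bz)\in Y_T$ by \eqref{eq:products}.

\begin{lemma}[Equivalence of the formulations]\label{lem:equivalence}
Let $(\varphi,\nabla\varphi)\in E_T$ with $0<\varphi<1$ on
$[0,T]\times\TT$, and let $\bm_j=\varphi_j\bv_j$. The following are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
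 \item There is a pressure $p$ such that $(\bv_1,\bv_2,\varphi,p)$ lies
 in the class of Theorem~\ref{thm:main} and solves
 \eqref{eq:momentum}--\eqref{eq:volume}.
 \item The pair $\bz=(\bm,\varphi)$ belongs to $Z_T$ and satisfies
 \begin{equation}\label{eq:flux}
  \Pi\cL[\varphi]\bz=\Pi\bG(\bz).
 \end{equation}
\end{enumerate}
In this case, $p$ is uniquely determined by $\bz$.
\end{lemma}

\begin{proof}
Let $\chi$ be $\varphi_j$ or $1/\varphi_j$. As $\varphi$ stays in a
compact subset of $(0,1)$, the chain rule gives
$\chi\in\rL^\infty_T\rH^2$ and $\pt\chi\in\rL^2_T\rL^4$. For $w\in E_T$,
we thus have $\chi w\in\rL^2_T\rH^2$ and, because
$w\in\rL^\infty_T\rL^4$, also
$\pt(\chi w)=\chi\pt w+w\pt\chi\in\rL^2_T\rL^2$. Therefore
$\bv_j\in E_T$ if and only if $\bm_j\in E_T$.

The equations \eqref{eq:mass} and \eqref{eq:volume} are the two
constraints in the definition of $Z_T$. They imply
$\pt^2\varphi=-\Div\pt\bm_1\in\rL^2_T\rH^{-1}$. They also imply
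$\pt\varphi_j=-\Div\bm_j$ for both $j$, so that
\[
 \pt\bv_j=\frac{\pt\bm_j}{\varphi_j}
 +\frac{(\Div\bm_j)\bm_j}{\varphi_j^2}.
\]
We insert this identity and
\[
 \Div\bS_j=\nu_j\Delta\bv_j+(\nu_j+\lambda_j)\nabla\Div\bv_j
 +\big(2\nu_j'\rD\bv_j+\lambda_j'(\Div\bv_j)\bI\big)\nabla\varphi
\]
into \eqref{eq:momentum} and divide by $\varphi_j$. This turns
\eqref{eq:momentum} into
$\cL[\varphi]\bz+(\nabla p,\nabla p)=\bG(\bz)$. By \eqref{eq:Pi}, the
latter holds for some $p\in\rL^2_T\rH^1_{(0)}$ exactly when
\eqref{eq:flux} holds, and $p$ is then unique.
\end{proof}

\noindent\textbf{The fixed-point problem.}
Let $\bz_0=(\bm_0,\varphi_0)$ be admissible. We define
\[
 \cL_T\coloneqq\cL[\varphi_0]\colon Z_T\to Y_T,\qquad
 \cF_T(\bz)\coloneqq\bG(\bz)+\big(\cL[\varphi_0]-\cL[\varphi]\big)\bz.
\]
Then $\cL_T$ is bounded and linear, and \eqref{eq:flux} reads
$\Pi\cL_T\bz=\Pi\cF_T(\bz)$. We look for solutions in the closed set
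\[
 B_{R,T}\coloneqq\{\bz\in Z_T:\ \bz(0)=\bz_0,\ \norm{\bz}_{Z_T}\le R\}.
\]
The next two propositions are proved in Sections~\ref{sec:linear}
and~\ref{sec:lipschitz}.

\begin{proposition}[The linear system]\label{prop:linear}
There are $T_0\in(0,1]$ and $C_0\ge1$, depending on $\varphi_0$, such
that the following holds for $0<T\le T_0$. Every $\bz\in Z_T$ satisfies
\begin{equation}\label{eq:maxreg}
 \norm{\bz}_{Z_T}\le C_0\big(\norm{\bz(0)}_{Z_0}
 +\norm{\Pi\cL_T\bz}_{Y_T}\big).
\end{equation}
For every $\bff\in Y_T$ and $\by_0\in Z_0$, there is a unique
$\bz\in Z_T$ with $\Pi\cL_T\bz=\Pi\bff$ and $\bz(0)=\by_0$.
\end{proposition}

\begin{proposition}[Local Lipschitz continuity of $\cF_T$]
\label{prop:lipschitz}
For every $R>0$ there are $T_R\in(0,1]$ and $C_R>0$, depending also on
$\varphi_0$, such that the following holds for $0<T\le T_R$. All
$\bz=(\bm,\varphi)\in B_{R,T}$ satisfy $0<\varphi<1$ on
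$[0,T]\times\TT$, and
\[
 \norm{\cF_T(\bz)}_{Y_T}\le C_RT^{1/4},\qquad
 \norm{\cF_T(\bz)-\cF_T(\tilde\bz)}_{Y_T}
 \le C_RT^{1/4}\norm{\bz-\tilde\bz}_{Z_T}
\]
for all $\bz,\tilde\bz\in B_{R,T}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bz_0$ be admissible and let
$R\ge R_0\coloneqq C_0(\norm{\bz_0}_{Z_0}+1)$. Take any
$T\le\min\{T_0,T_R\}$ with $C_0C_RT^{1/4}\le\frac12$. The set $B_{R,T}$
is nonempty, since it contains the solution of the linear system with
$\bff=0$ and $\by_0=\bz_0$. For $\bz\in B_{R,T}$, let $\cI(\bz)$ be the
solution with $\bff=\cF_T(\bz)$ and $\by_0=\bz_0$. We apply
\eqref{eq:maxreg} to $\cI(\bz)$ and to $\cI(\bz)-\cI(\tilde\bz)$ and use
Proposition~\ref{prop:lipschitz}. This gives
\[
 \norm{\cI(\bz)}_{Z_T}\le C_0\norm{\bz_0}_{Z_0}+\tfrac12\le R,\qquad
 \norm{\cI(\bz)-\cI(\tilde\bz)}_{Z_T}
 \le\tfrac12\norm{\bz-\tilde\bz}_{Z_T}.
\]
By Banach's fixed-point theorem, \eqref{eq:flux} has exactly one
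solution in $B_{R,T}$. With $\bz_0$ from \eqref{eq:z0} and $R=R_0$,
Lemma~\ref{lem:equivalence} turns it into a solution
$(\bv_1,\bv_2,\varphi,p)$ of \eqref{eq:system} in the required class,
and $0<\varphi<1$ on $[0,T]\times\TT$.

Now let $(\tilde\bv_1,\tilde\bv_2,\tilde\varphi,\tilde p)$ be any
solution on $[0,T]$ in the same class. The velocities and the volume
fractions are continuous in time with values in $\rH^1$ and $\rH^2$,
respectively. Hence there is a largest $t_*\in[0,T]$ such that
$(\bv_1,\bv_2,\varphi)$ and $(\tilde\bv_1,\tilde\bv_2,\tilde\varphi)$
agree on $[0,t_*]$. Suppose that $t_*<T$, and shift $t_*$ to the origin.
The common value at this time defines an admissible datum. By
continuity, $0<\tilde\varphi<1$ on some $[0,\tau_0]\times\TT$, so
Lemma~\ref{lem:equivalence} gives two solutions
$\bz,\tilde\bz\in Z_{\tau_0}$ of \eqref{eq:flux} with this datum. Choose
$R$ larger than both of their norms and than the number $R_0$ of the new
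datum. Then $\bz,\tilde\bz\in B_{R,\tau}$ for all $\tau\le\tau_0$. By the
first part of the proof, they agree on $[0,\tau]$ for small $\tau>0$,
which contradicts the choice of $t_*$. Thus $t_*=T$, and $\tilde p=p$
follows from Lemma~\ref{lem:equivalence}.
\end{proof}

\section{Existence and Uniqueness for the Linear System}
\label{sec:linear}

In this section, $a_j,b_j,c_j$ stand for
$a_j(\varphi_0),b_j(\varphi_0),c_j(\varphi_0)$. These functions are
independent of time and bounded from above and below by positive
constants. Their gradients lie in $\rL^6$, because
$\varphi_0\in\rH^2\hookrightarrow\rW^{1,6}$. The constants $C$ depend on
$\varphi_0$ only through these bounds.

\subsection{The A Priori Estimate}

We first consider trigonometric polynomials, for which all the
integrations by parts below are justified.

\begin{lemma}\label{lem:apriori}
There are $T_0\in(0,1]$ and $C_0\ge1$ such that
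\[
 \norm{\bz}_{Z_T}\le C_0\big(\norm{\bz(0)}_{Z_0}
 +\norm{P_n\Pi\cL_T\bz}_{Y_T}\big)
\]
for all $0<T\le T_0$, all $n\in\N$ and all $\bz\in Z_T$ with
$P_n\bz=\bz$.
\end{lemma}

\begin{proof}
Let $\bh\coloneqq P_n\Pi\cL_T\bz$ and
\[
 N\coloneqq\norm{\bz}_{Z_T},\qquad
 M\coloneqq\norm{\bz(0)}_{Z_0}+\norm{\bh}_{Y_T},\qquad
 Q\coloneqq M^2+MN+T^{1/4}N^2.
\]
We will show that $N^2\le CQ$. For almost every $t$ and all
$\bw\in\HH_n$, we have
\begin{equation}\label{eq:tested}
 \sum_{j=1,2}\big(a_j\pt\bm_j-b_j\Delta\bm_j-c_j\nabla\Div\bm_j,\bw_j\big)
 +2(\Delta\varphi,\Div\bw_1)=(\bh,\bw).
\end{equation}
Here we integrated the capillary term by parts and used
$\Div(\bw_1-\bw_2)=2\Div\bw_1$. The three test functions below belong to
$\HH_n$. We also note that $\norm{\nabla\Div\bm_j}\le\norm{\Delta\bm_j}$
by Plancherel's theorem.

\smallskip
\emph{Step 1: Testing with $-\Delta\bm$.}
Since $\Div\bm_1=-\pt\varphi$, the capillary term in \eqref{eq:tested}
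is $2(\Delta\varphi,\Delta\pt\varphi)=\ddt\norm{\Delta\varphi}^2$. The
inertial terms are
\[
 -(a_j\pt\bm_j,\Delta\bm_j)
 =\frac12\ddt\int_\TT a_j|\nabla\bm_j|^2\dx
 +\sum_k\int_\TT\partial_ka_j\,\pt\bm_j\cdot\partial_k\bm_j\dx.
\]
For the terms with $c_j$, let $\omega_{ik}$ be the antisymmetric matrix
$\partial_k(\bm_j)_i-\partial_i(\bm_j)_k$. Then
$(\Delta\bm_j)_i=\partial_i\Div\bm_j+\sum_k\partial_k\omega_{ik}$ and
$\sum_{i,k}\omega_{ik}\partial_i\partial_k\Div\bm_j=0$. One integration
by parts yields
\[
 (c_j\nabla\Div\bm_j,\Delta\bm_j)
 =\int_\TT c_j|\nabla\Div\bm_j|^2\dx
 -\sum_{i,k}\int_\TT\partial_kc_j\,(\partial_i\Div\bm_j)\,\omega_{ik}\dx.
\]
We drop the nonnegative first term on the right. The integrals
containing $\nabla a_j$ and $\nabla c_j$ are estimated by H\"older's
inequality with exponents $6,2,3$. Altogether,
\begin{multline*}
 \ddt\Big(\frac12\sum_{j=1,2}\int_\TT a_j|\nabla\bm_j|^2\dx
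 +\norm{\Delta\varphi}^2\Big)
 +\sum_{j=1,2}\int_\TT b_j|\Delta\bm_j|^2\dx\\
 \le\norm{\bh}\norm{\Delta\bm}
 +C\big(\norm{\pt\bm}+\norm{\Delta\bm}\big)\norm{\nabla\bm}_{\rL^3}.
\end{multline*}
By \eqref{eq:L3}, the integral of the right-hand side over $(0,T)$ is at
most $C(MN+T^{1/4}N^2)$. Hence
\begin{equation}\label{eq:step1}
 \norm{\nabla\bm}_{\rL^\infty_T\rL^2}^2
 +\norm{\Delta\varphi}_{\rL^\infty_T\rL^2}^2
 +\norm{\Delta\bm}_{\rL^2_T\rL^2}^2\le CQ.
\end{equation}

\smallskip
\emph{Step 2: Testing with $\pt\bm$.}
Using $\pt\varphi=-\Div\bm_1$ again, we write the capillary term as
\[
 2(\Delta\varphi,\pt\Div\bm_1)
 =2\ddt(\Delta\varphi,\Div\bm_1)-2\norm{\nabla\Div\bm_1}^2.
\]
Therefore \eqref{eq:tested} gives
\[
 \sum_{j=1,2}\int_\TT a_j|\pt\bm_j|^2\dx
 +2\ddt(\Delta\varphi,\Div\bm_1)
 \le2\norm{\Delta\bm}^2
 +C\big(\norm{\bh}+\norm{\Delta\bm}\big)\norm{\pt\bm}.
\]
We absorb $\norm{\pt\bm}$ by Young's inequality and integrate over
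$(0,T)$. By \eqref{eq:step1}, we have
$|(\Delta\varphi,\Div\bm_1)|\le CQ$ on $[0,T]$, and so
\begin{equation}\label{eq:step2}
 \norm{\pt\bm}_{\rL^2_T\rL^2}^2\le CQ.
\end{equation}

\smallskip
\emph{Step 3: Testing with $(\nabla\Delta\varphi,-\nabla\Delta\varphi)$.}
Now the capillary term is $-2\norm{\nabla\Delta\varphi}^2$, and
\eqref{eq:tested} shows that
$\norm{\nabla\Delta\varphi}\le
C(\norm{\bh}+\norm{\pt\bm}+\norm{\Delta\bm})$. With \eqref{eq:step1} and
\eqref{eq:step2}, we obtain
\begin{equation}\label{eq:step3}
 \norm{\nabla\Delta\varphi}_{\rL^2_T\rL^2}^2\le CQ.
\end{equation}

\smallskip
\emph{Step 4: Absorption.}
By Plancherel's theorem and $\pt\varphi=-\Div\bm_1$, the vector
$\bu=(\bm,\varphi,\nabla\varphi)$ satisfies
\begin{align*}
 \norm{\pt\bu}&\le C\big(\norm{\pt\bm}+\norm{\Delta\bm}\big),\\
 \norm{\bu}_{\rH^1}
 &\le C\big(\norm{\bu}+\norm{\nabla\bm}+\norm{\Delta\varphi}\big),\\
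 \norm{\bu}_{\rH^2}
 &\le C\big(\norm{\bu}+\norm{\Delta\bm}+\norm{\nabla\Delta\varphi}\big).
\end{align*}
Moreover,
$\norm{\bu}_{\rL^\infty_T\rL^2}\le\norm{\bu(0)}+\norm{\pt\bu}_{\rL^2_T\rL^2}$
since $T\le1$. Thus \eqref{eq:step1}--\eqref{eq:step3} imply
\[
 N^2\le C_1\big(M^2+MN+T^{1/4}N^2\big)
\]
with $C_1\ge1$ independent of $n$ and $T$. For
$T\le T_0\coloneqq(2C_1)^{-4}$, it follows that $N^2\le2C_1(M^2+MN)$,
and hence $N\le C_0M$ with $C_0\coloneqq4C_1$.
\end{proof}

\subsection{Strong Solvability of the Linear System}

It remains to approximate by trigonometric polynomials.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $T_0$ and $C_0$ be as in Lemma~\ref{lem:apriori}, let $T\le T_0$,
and let $\bz\in Z_T$. The constraints defining $Z_T$ commute with $P_n$,
so $P_n\bz\in Z_T$. By dominated convergence, $P_n\bz\to\bz$ in the
Hilbert norm of $Z_T$, and hence in $\norm{\cdot}_{Z_T}$. The lemma gives
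\[
 \norm{P_n\bz}_{Z_T}\le C_0\big(\norm{\bz(0)}_{Z_0}
 +\norm{\Pi\cL_TP_n\bz}_{Y_T}\big),
\]
and letting $n\to\infty$ proves \eqref{eq:maxreg}. Uniqueness follows at
once.

For existence, we seek $\bz^n=(\bm^n,\varphi^n)$ with values in the
finite-dimensional space $\HH_n\times P_n\rL^2$ such that
\[
 P_n\Pi\cL_T\bz^n=P_n\Pi\bff,\qquad
 \pt\varphi^n=-\Div\bm_1^n,\qquad \bz^n(0)=P_n\by_0.
\]
The map $\bw\mapsto P_n\Pi(a_1\bw_1,a_2\bw_2)$ is positive definite on
$\HH_n$, so the first equation can be solved for $\pt\bm^n$. We obtain a
linear system of ordinary differential equations with constant
coefficients and a square-integrable inhomogeneity. It has a solution of
class $\rH^1$ on $(0,T)$, which belongs to $Z_T$. By
Lemma~\ref{lem:apriori},
$\norm{\bz^n}_{Z_T}\le C_0(\norm{\by_0}_{Z_0}+\norm{\bff}_{Y_T})$, so a
subsequence converges weakly to some $\bz\in Z_T$. The trace at $t=0$
and $\cL_T$ are bounded linear maps, and
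$P_k\Pi\cL_T\bz^n=P_k\Pi\bff$ for $n\ge k$. Hence $\bz(0)=\by_0$ and
$P_k\Pi\cL_T\bz=P_k\Pi\bff$ for every $k$, that is,
$\Pi\cL_T\bz=\Pi\bff$.
\end{proof}

\section{Local Lipschitz Continuity of
\texorpdfstring{$\cF_T$}{F\_T}}\label{sec:lipschitz}

In this section, $C_R$ denotes constants that depend on $R$ and
$\varphi_0$ but not on $T$.

\begin{proof}[Proof of Proposition~\ref{prop:lipschitz}]
Let $\bz=(\bm,\varphi)$ and $\tilde\bz=(\tilde\bm,\tilde\varphi)$ lie in
$B_{R,T}$, and put $\eta\coloneqq\norm{\bz-\tilde\bz}_{Z_T}$. Applying
\eqref{eq:sup} to $\varphi$ and to $\varphi-\tilde\varphi$, we find
\begin{equation}\label{eq:close}
 \norm{\varphi-\varphi_0}_{\rL^\infty_T\rL^\infty}\le CRT^{1/4},\qquad
 \norm{\varphi-\tilde\varphi}_{\rL^\infty_T\rL^\infty}\le CT^{1/4}\eta.
\end{equation}
Fix $\delta>0$ with $2\delta\le\varphi_0\le1-2\delta$, and choose
$T_R\in(0,1]$ with $CRT_R^{1/4}\le\delta$. For $T\le T_R$, the functions
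$\varphi$ and $\tilde\varphi$ then take values in $[\delta,1-\delta]$.
On this interval, $a_j,b_j,c_j$ and the coefficients $\kappa$ in
\eqref{eq:monomials} are bounded and Lipschitz continuous. Each component
of $\cF_T(\bz)$ is a finite sum of terms of the following two types.

\smallskip
\emph{Terms of $(\cL[\varphi_0]-\cL[\varphi])\bz$.}
The capillary term cancels in this difference. The remaining terms have
the form $\pm(\kappa(\varphi_0)-\kappa(\varphi))\partial m$, where
$\kappa\in\{a_j,b_j,c_j\}$ and $\partial m$ is a component of $\pt\bm$
or of $\nabla^2\bm$. By \eqref{eq:close}, the norm of such a term in
$\rL^2_T\rL^2$ is at most $C_RT^{1/4}$. The corresponding difference for
$\bz$ and $\tilde\bz$ is, up to sign,
\[
 \big(\kappa(\varphi_0)-\kappa(\varphi)\big)\partial(m-\tilde m)
 +\big(\kappa(\tilde\varphi)-\kappa(\varphi)\big)\partial\tilde m,
\]
and its norm is at most $C_RT^{1/4}\eta$, again by \eqref{eq:close}.

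\smallskip
\emph{Terms of $\bG(\bz)$.}
These are the terms $\kappa(\varphi)q(\bu)$ from \eqref{eq:monomials}.
Each $q$ is a product of at most three factors that are linear in $\bu$.
Applying \eqref{eq:products} by homogeneity, and replacing one factor at
a time in the difference, we get
\[
 \norm{q(\bu)}_{\rL^2_T\rL^2}\le C_RT^{1/4},\qquad
 \norm{q(\bu)-q(\tilde\bu)}_{\rL^2_T\rL^2}\le C_RT^{1/4}\eta.
\]
Hence $\kappa(\varphi)q(\bu)$ has norm at most $C_RT^{1/4}$. Together
with \eqref{eq:close}, these bounds also show that
\[
 \kappa(\varphi)q(\bu)-\kappa(\tilde\varphi)q(\tilde\bu)
 =\big(\kappa(\varphi)-\kappa(\tilde\varphi)\big)q(\bu)
 +\kappa(\tilde\varphi)\big(q(\bu)-q(\tilde\bu)\big)
\]
has norm at most $C_RT^{1/4}\eta$. Summing over all terms proves both
estimates.
\end{proof}

\end{document}
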